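\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[textheight=8.65in, textwidth=6.6in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem*{ThreeRemarks}{Three Remarks}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fr}{\mathfrak{r}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ord}{\mathrm{ord}}
\newcommand{\leg}[2]{\genfrac{(}{)}{}{}{#1}{#2}}
\numberwithin{equation}{section}

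\begin{document}
\title[Prime powers omitted by the tau-function]{For most primes, no power is a value of Ramanujan's tau-function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Balakrishnan, Craig, Ono and Tsai reduced the equation $\tau(n)=\pm\ell^m$, for an odd ordinary prime $\ell$, to the arguments $p^{d-1}$, where $d\mid\ell(\ell^2-1)$ is an odd prime. We prove that $d\ll_\varepsilon \ell^{\varepsilon}$, and that $d=3$ for all $\ell$ outside a set of density zero. We deduce that for at least $5/8$ of the primes $\ell$, none of the numbers $\pm\ell,\pm\ell^2,\pm\ell^3,\dots$ is a value of $\tau(n)$. The results are unconditional, and the restrictions on $d$ hold simultaneously for all Lucas sequences.
\end{abstract}
\maketitle

\section{Introduction and statement of results}

Ramanujan's tau-function is defined by the expansion of the weight 12 cusp form
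\begin{equation}
\Delta(z)=\sum_{n=1}^{\infty}\tau(n)q^n:=q\prod_{n=1}^{\infty}(1-q^n)^{24}=q-24q^2+252q^3-1472q^4+4830q^5-\cdots,
\end{equation}
where $q:=e^{2\pi iz}$. Although its congruences and its size are well understood, little is known about the set of its values. Lehmer \cite{Lehmer} asked whether this set contains $0$. The question is still open, although Serre \cite{Serre} proved that the primes $p$ with $\tau(p)=0$ have density zero.

One may ask the same question with $0$ replaced by an odd integer. Murty, Murty and Shorey \cite{MMS} showed that each odd value is taken only finitely often. For prime powers, Balakrishnan, Craig, Ono and Tsai (see Theorem 1.1 of \cite{BCOT}) found a criterion which underlies much of the later work. If $\ell\nmid\tau(\ell)$ is an odd prime and $m\in\Z^+$, then it reduces the equation
\begin{equation}\label{MainEq}
\tau(n)=\pm\ell^m
\end{equation}
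to the arguments\footnote{For $m>1$, multiplicativity alone does not prevent $n$ from being a product of several such prime powers. We therefore state our results for each prime power that exactly divides $n$.} $n=p^{d-1}$, where $p$ and $d\mid\ell(\ell^2-1)$ are odd primes. They used it to rule out several small prime values. Bennett, Gherga, Patel and Siksek (see Theorem 6 of \cite{BGPS}) then proved that (\ref{MainEq}) has no solutions, for any $m$, when $3\le\ell<100$.

These results are obtained by solving Diophantine equations for one $\ell$ at a time. For varying $\ell$, the results that we know of concern $m=1$. Xiong \cite{Xiong} bounded the density of the prime values of $\tau$ by $2/11$, and Angdinata et al.\ \cite{ABC} showed that the $abc$ Conjecture implies that this density is zero. To our knowledge, it has not been shown that (\ref{MainEq}) is insoluble in $(m,n)$ for infinitely many primes $\ell$. We prove that it is insoluble for most of them. Throughout, densities are natural densities within the primes.

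\begin{thm}\label{Main}
There is a set of primes $\cE$ of density zero such that the following are true for every prime $\ell\notin\cE$.
\begin{enumerate}
\item If $\tau(n)=\pm\ell^m$ with $m\in\Z^+$, then $n$ is the square of a squarefree integer. In other words, only $d=3$ occurs.
\item If $\leg{69}{\ell}=-1$ or $\ell\equiv\pm4\pmod{15}$, then $\tau(n)\neq\pm\ell^m$ for all $m,n\in\Z^+$.
\end{enumerate}
In particular, the primes $\ell$ for which (\ref{MainEq}) has no solution in positive integers $m,n$ have lower density at least $5/8$.
\end{thm}

The case $m=1$ improves Xiong's bound.

\begin{cor}\label{PrimeValues}
The primes of the form $|\tau(n)|$ have upper density at most $3/88$.
\end{cor}

The criterion of \cite{BCOT} can also be sharpened for individual primes, which need not be ordinary.

\begin{thm}\label{AllPrimes}
For every $\varepsilon>0$ there is a constant $C(\varepsilon)$ with the following property. Suppose that $\ell$ is an odd prime with $\tau(\ell)\ne0$, and that $\tau(n)=\pm\ell^m$ with $m\in\Z^+$. If the prime power $p^{d-1}>1$ exactly divides $n$, then $p\nmid\tau(p)$, the number $d$ is an odd prime divisor of $\ell(\ell^2-1)$, and
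$$d\le C(\varepsilon)\,\ell^{\varepsilon}.$$
\end{thm}

Both theorems come from a statement about Lucas numbers $u_n(\alpha,\beta)$, whose definition is recalled in Section~\ref{SecLucas}. Its main feature is that the sequence and the exponent $m$ are arbitrary.

\begin{thm}\label{Lucas}
The following are true.
\begin{enumerate}
\item For every $\varepsilon>0$ there is a constant $C(\varepsilon)$ such that $d\le C(\varepsilon)\ell^\varepsilon$ whenever $|u_d(\alpha,\beta)|=\ell^m$, where $(\alpha,\beta)$ is a Lucas pair, $d$ and $\ell$ are primes, and $m\in\Z^+$.
\item The primes $\ell$ for which such an equation holds with some prime $d\ge5$ have density zero.
\end{enumerate}
\end{thm}

\begin{ThreeRemarks}\ \newline
(i) Let $f=\sum a_f(n)q^n\in S_{2k}(\Gamma_0(N))$ be a newform with integer coefficients. If $p\nmid Na_f(p)$ is prime, then $a_f(p^{d-1})$ is a Lucas number of index $d$. Hence Theorem~\ref{Lucas} applies to these coefficients, with one constant $C(\varepsilon)$ and one exceptional set for all weights and levels. No hypothesis on the mod 2 Galois representation is required.

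\smallskip\noindent
(ii) One expects that $5/8$ can be replaced by $1$, and we do not prove this. By Theorem~\ref{Main} (1), the only remaining obstacle is the equation $\tau(p)^2-p^{11}=\pm\ell^m$, for which we use just Deligne's bound and congruences. The index $d=3$ cannot be added to Theorem~\ref{Lucas} (2), since every odd prime is the third term of some Lucas sequence.

\smallskip\noindent
(iii) The proof relies on Faltings' theorem through \cite{DG}. It does not determine $\cE$, and so it does not certify any particular prime $\ell$.
\end{ThreeRemarks}

To prove Theorem~\ref{Lucas} for $\ell\le X$, we treat three ranges of $d$ by different methods. Section~\ref{SecLarge} concerns $d>X^c$, where we must show that $\alpha/\beta$ is not too close, $\ell$-adically, to a $d$th root of unity. The bounds for such valuations due to Stewart \cite{Stewart} and to Bilu, Gun and Hong \cite{BGH} are nontrivial when $d>\ell^{1-o(1)}$ (see Jaswal \cite{Jaswal} for averages over $\ell$ with the sequence fixed). We reach $d>\ell^\varepsilon$ by using a short sum of roots of unity that vanishes modulo a prime above $\ell$. The argument is modelled on Bombieri's equivariant Thue--Siegel method \cite{Bombieri}. We establish nonvanishing through nefness on a blow-up, an idea which goes back to Esnault and Viehweg \cite{EV}. The passage from an inequality on curves to ampleness follows the pattern of \cite{OpenAI}.

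Section~\ref{SecSmall} concerns $d\le X^c$. There we show that the equation confines a prime ideal above $\ell$ to few ray classes. For bounded $d$ we use many primes $r$ for which $r-1$ divides one small integer. This device is familiar from Adleman, Pomerance and Rumely \cite{APR}; see also \cite{OPS} for the related problem of counting soluble $S$-unit equations. For the remaining $d$ we count products of prime ideals by the geometry of numbers. Section~\ref{SecLucas} contains the preliminaries, and the theorems are deduced in Section~\ref{SecProofs}.

\section{Lucas sequences and prime power values}\label{SecLucas}

\subsection{Lucas numbers of prime index}

A \emph{Lucas pair} consists of algebraic integers $\alpha,\beta$ such that $A:=\alpha+\beta$ and $B:=\alpha\beta$ are coprime nonzero integers and $\alpha/\beta$ is not a root of unity. We write
$$u_n=u_n(\alpha,\beta):=\frac{\alpha^n-\beta^n}{\alpha-\beta}.$$
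These are integers, and $u_d\mid u_n$ when $d\mid n$. A prime factor of $u_n$ is \emph{primitive} if it does not divide $(A^2-4B)u_1\cdots u_{n-1}$. We need the following results of Bilu, Hanrot and Voutier \cite{BHV} and Abouzaid \cite{Abouzaid}. The second can be read from Tables 1 and 2 of \cite{BCOT}.

\begin{thm}\label{BHVthm}
The number $u_n$ has a primitive prime factor in each of the following cases.
\begin{enumerate}
\item We have $n>30$.
\item The index $n\ge5$ is odd, $A$ is even, $B\ne11$ is an odd power of a prime, and $A^2\le4B$.
\end{enumerate}
\end{thm}

For a prime $d\ge5$, let $\zeta_d$ be a primitive $d$th root of unity. Let $K:=\Q(\zeta_d+\zeta_d^{-1})$, with ring of integers $\OO$. This totally real field has degree $\nu:=(d-1)/2$ and discriminant $d^{\nu-1}$. The numbers $\vartheta_j:=2+\zeta_d^j+\zeta_d^{-j}$, for $1\le j\le\nu$, are conjugate units. Each difference $\vartheta_i-\vartheta_j$ with $i\neq j$ generates the prime of $K$ above $d$. We have
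\begin{equation}\label{Factor}
u_d=\prod_{j=1}^{d-1}(\alpha-\zeta_d^j\beta)=\prod_{j=1}^{\nu}\eta_j,\qquad\text{where}\quad\eta_j:=A^2-\vartheta_jB.
\end{equation}
We let $h(\cdot)$ denote the absolute logarithmic height. On nonzero numbers of degree at most $2$ that are not roots of unity, it is bounded below by a positive constant.

\begin{lem}\label{Basic}
Suppose that $|u_d|=\ell^m$, where $d\ge5$ and $\ell$ are primes and $m\in\Z^+$. Put $x:=\alpha/\beta$, where $|\alpha|\ge|\beta|$. Then the following are true.
\begin{enumerate}
\item If $\ell=d$, then $d\le30$.
\item If $\ell\ne d$, then $\ell\equiv\pm1\pmod d$ and $(\eta_1)=\fl^m$ for a prime ideal $\fl\subset\OO$ of norm $\ell$.
\item If $\ell\neq d$ and $v$ is a valuation of $\overline{\Q}$ with $v(\ell)=1$, then $v(x-\zeta)=m$ for some primitive $d$th root of unity $\zeta$.
\item If $d$ exceeds an absolute constant, then $m\log\ell\ge d\,h(x)/2$.
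\end{enumerate}
\end{lem}

\begin{proof}
Each $\vartheta_j$ is congruent to $4$ modulo the prime above $d$. Thus $\ell=d$ implies $d\mid A^2-4B$, and (1) follows from Theorem~\ref{BHVthm} (1).

Suppose that $\ell\ne d$. A prime ideal dividing two of the $\eta_j$ lies above $\ell$, and so it would divide $B$ and then $A$. Hence the $\eta_j$ are pairwise coprime. It follows that a prime $\fl\mid\eta_1$ has $\nu$ distinct conjugates, exactly one of which divides $\eta_1$. In particular $\ell$ splits completely in $K$, and we obtain (2). Since $u_d\equiv A^{d-1}\pmod B$, both $\alpha$ and $\beta$ are units at $v$. The $d$th roots of unity are distinct modulo $v$, and so (3) follows from (\ref{Factor}).

Finally, $\alpha$ and $\beta$ are coprime, so that $h(x)=\log|\alpha|$. We have $|u_d|\ge\frac12|\alpha|^{d-1}|1-x^{-d}|$. The theorem of Baker and W\"ustholz \cite{BW}, applied to a nonzero linear form in $\log x$ and $\log(-1)$ with integer coefficients $O(d)$, gives $\log|1-x^{-d}|\ge-O(h(x)\log d)$ with an absolute constant. This proves (4).
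\end{proof}

\subsection{Prime power values of the tau-function}

The function $\tau$ is multiplicative, it satisfies $\tau(p^{e+1})=\tau(p)\tau(p^e)-p^{11}\tau(p^{e-1})$ and Deligne's bound $|\tau(p)|\le2p^{11/2}$, and $\tau(n)$ is odd exactly when $n$ is an odd square. We also have (see \cite{SwD})
$$\tau(n)\equiv n^2\sigma_1(n)\pmod 3,\qquad\tau(n)\equiv n\sigma_1(n)\pmod5,\qquad\tau(n)\equiv\sigma_{11}(n)\pmod{691}.$$
Modulo $23$, we have $\tau(p)\equiv0$ if $\leg{p}{23}=-1$, and $\tau(p)\equiv2$ or $-1$ if $\leg{p}{23}=1$, while $\tau(23)\equiv1$. Consequently, every prime $p$ satisfies
\begin{equation}\label{Congs}
\tau(p^2)\equiv\begin{cases}0,1&\pmod 3,\\ 0,1,2,3&\pmod5,\\ 0,1,3&\pmod{23},\\ 1+p^{11}+p^{22}&\pmod{691}.\end{cases}
\end{equation}

The next lemma combines the argument of \cite{BCOT} with the rescaling used for non-ordinary primes in Section 3 of \cite{BGPS}.

\begin{lem}\label{Reduction}
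Suppose that $\ell$ is an odd prime with $\tau(\ell)\ne0$, and that (\ref{MainEq}) holds. If $p^{d-1}>1$ exactly divides $n$, then $p\nmid\tau(p)$, both $p$ and $d$ are odd primes, and $\tau(p^{d-1})=\pm\ell^{m'}$ with $m'\ge1$. Moreover, $\tau(p^{d-1})$ is a Lucas number of index $d$.
\end{lem}

\begin{proof}
Since $\tau(p^{d-1})$ divides $\ell^m$, both $p$ and $d$ are odd. If $\tau(p)=0$, then $p\mid\tau(p^{d-1})$ and $p=\ell$, contrary to hypothesis. Let $r:=\ord_p(\tau(p))$. Deligne's bound and $\tau(3)=252$ give $r\le5$. Then $A=\tau(p)/p^r$ and $B=p^{11-2r}$ define a Lucas pair with $A$ even and $A^2\le4B$, and $\tau(p^{j-1})=p^{r(j-1)}u_j$ for all $j$. We have $B\notin\{3,11\}$, because $\ord_3(\tau(3))=2$ and $11\nmid\tau(11)=534612$.

If $u_3=A^2-B=1$, then the coprime numbers $|A|\pm1$ are powers of $p$, which forces $B=3$. If $u_3=-1$, then $p\ne3$ and $\tau(p^2)=-p^{2r}\equiv2\pmod3$, contradicting (\ref{Congs}). Together with Theorem~\ref{BHVthm} (2), this shows that $|u_j|>1$ for all odd $j\ge3$. Hence $\ell\mid u_d$. Since $p\nmid u_d$, we get $p\ne\ell$, and so $r=0$. If $d$ had a proper divisor $j>1$, then $\ell$ would divide $u_j$, and $u_d$ would have no primitive prime factor. This contradicts Theorem~\ref{BHVthm} (2).
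\end{proof}

For a prime $\ell\ne3$, let $\ell^*$ be whichever of $\pm\ell$ is congruent to $1$ modulo $3$.

\begin{lem}\label{Three}
Suppose that $\tau(p^2)=\pm\ell^m$, where $p\nmid\tau(p)$ and $\ell\notin\{3,5,23\}$ are odd primes and $m\in\Z^+$. Then $m$ is odd, $\tau(p^2)=(\ell^*)^m$, $\leg{69}{\ell}=1$, and $\ell\not\equiv\pm4\pmod{15}$.
\end{lem}

\begin{proof}
By (\ref{Congs}) we have $\tau(p^2)\equiv1\pmod3$, and so $\tau(p^2)=(\ell^*)^m$. If $m$ were even, then $p^{11}$ would be the product of the coprime positive integers $|\tau(p)|\pm\ell^{m/2}$. This would give $2|\tau(p)|=p^{11}+1$, which violates Deligne's bound. Hence $m$ is odd. Since $1$ and $3$ are squares modulo $23$, (\ref{Congs}) now gives
$$1=\leg{\ell^*}{23}=\leg{\ell}{3}\leg{\ell}{23}=\leg{69}{\ell}.$$
It also gives $\ell^*\not\equiv-1\pmod5$, which means that $\ell\not\equiv\pm4\pmod{15}$.
\end{proof}

\section{Approximation to roots of unity of large order}\label{SecLarge}

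In this section we prove the following estimate. Liouville's inequality gives the same bound with $\varepsilon$ replaced by an absolute constant.

\begin{thm}\label{Approx}
Fix $\lambda\ge1$ and $\varepsilon>0$, and let $d$ be a prime that is sufficiently large in terms of $\lambda$ and $\varepsilon$. Let $\ell\le d^\lambda$ be a prime with $\ell\equiv\pm1\pmod d$, let $v$ be a valuation of $\overline\Q\subset\C$ with $v(\ell)=1$, and let $\zeta$ be a primitive $d$th root of unity. Suppose that $x\ne0$ has degree at most $2$ and is not a root of unity. If $v(x-\zeta)\ge m$ with $m\in\Z^+$, then
$$m\log\ell\le\varepsilon\,d\,h(x).$$
\end{thm}

We argue by contradiction. For the rest of the section we fix a sequence of counterexamples $(d,\ell,v,\zeta,x,m)$ with $d\to\infty$. Then $\ell\to\infty$ as well. Since $m\gg d/\log d$, we may assume that
\begin{equation}\label{mLarge}
m\ge d^{5/6}.
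\end{equation}
For $z=(z_1,\dots,z_t)$, vectors $a,r\in\Z^t$, and a scalar $\omega$, we write $z^a:=\prod z_i^{a_i}$, $\omega^r:=(\omega^{r_1},\dots,\omega^{r_t})$ and $\omega^rz:=(\omega^{r_1}z_1,\dots,\omega^{r_t}z_t)$. We put $\one:=(1,\dots,1)$.

\subsection{A short relation among roots of unity}

\begin{lem}\label{Relation}
After passing to a subsequence, there is a fixed nonconstant polynomial $g\in\Z[z_1,\dots,z_t]$, divisible by no $z_i$, and for each counterexample there is a vector $r\in\Z^t$, such that the following are true.
\begin{enumerate}
\item We have $v(g(\zeta^r))\ge1$.
\item For each fixed $C$ and all sufficiently large $d$, the congruence $b\equiv a\cdot r\pmod d$ has no nonzero solution $(a,b)\in\Z^t\times\Z$ with $|a_i|\le C$ and $|b|\le d^{1/5}$.
\end{enumerate}
\end{lem}

\begin{proof}
Put $R:=\lfloor d^{1/4}\rfloor$ and $\xi:=\zeta^R$, and fix an integer $j>4\lambda$. The numbers $\xi^s$ with $0\le s\le\sqrt d$ are linearly independent over $\Q$. Hence the sums of $j$ of them take at least $d^{j/2}/j!$ values, which exceeds $\ell^2$ for large $d$. The residue field of $\Z[\zeta]$ at $v$ has at most $\ell^2$ elements, and $v$ is integer-valued on $\Q(\zeta)^\times$. Subtracting two congruent sums, we obtain
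\begin{equation}\label{gProperty}
g(\xi^s)\ne0,\qquad v(g(\xi^s))\ge1,\qquad s\in\Z^t,\qquad s_i=O(\sqrt d),
\end{equation}
with $t=2j$ and $g=z_1+\dots+z_j-z_{j+1}-\dots-z_{2j}$.

Now let $t\ge0$ be minimal such that (\ref{gProperty}) holds along some subsequence, for some fixed Laurent polynomial $g$ over $\Z$ in $t$ variables. We pass to this subsequence. Multiplying by a monomial, we may assume that $g$ is a polynomial divisible by no $z_i$. It is nonconstant because $\ell\to\infty$.

Suppose that a fixed nonzero $a\in\Z^t$ satisfies $a\cdot s=0$ infinitely often. We may take $a$ to be primitive. A fixed monomial change of variables from $\mathrm{GL}_t(\Z)$ then makes $s_t=0$ along a subsequence, and setting $z_t=1$ contradicts the minimality of $t$. Hence, for each $C$ and large $d$, we have $a\cdot s\ne0$ for all nonzero $a$ with $|a_i|\le C$.

Put $r:=Rs$, so that (1) holds. In (2) we have $b-a\cdot r=O(d^{3/4})$, so for large $d$ the congruence is an equality. Then $R\mid b$, which forces $b=0$, $a\cdot s=0$ and $a=0$.
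\end{proof}

Write $g=\sum_{i=0}^kc_iz^{e_i}$, with distinct exponent vectors $e_i$ and nonzero $c_i$. Note that $k\ge1$. Let $w$ be one more variable, and let the group $\mu_d$ of $d$th roots of unity act by
$$\omega\cdot(z,w):=(\omega^{-r}z,\omega w).$$
The \emph{weight} of $z^aw^b$ is the residue $b-a\cdot r \pmod d$. We call a polynomial \emph{isobaric} if its monomials have a common weight, that is, if it is an eigenvector for $\mu_d$.

\subsection{An auxiliary polynomial}

We fix an integer $\kappa>\max\{2,48/\varepsilon\}$, and we put
$$D_1:=3k\kappa m\qquad\text{and}\qquad D_2:=\lceil d/\kappa\rceil.$$

\begin{prop}\label{Aux}
For each counterexample with $d$ sufficiently large, and all sufficiently large integers $J$, there is an isobaric polynomial $P_0\in\C[z,w]$ such that
$$\deg_zP_0\le4D_1J\deg g,\qquad\deg_wP_0\le4D_2J,\qquad P_0\in\big(g^{mJ},(w-1)^J\big),\qquad P_0(\one,x)\ne0.$$
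\end{prop}

Here $\deg_z$ is the total degree in $z$. The proposition asserts nothing about the size of the coefficients. Its proof uses the following theorem of Waldschmidt \cite{Waldschmidt} and Skoda \cite{Skoda}.

\begin{thm}\label{WS}
If a nonzero polynomial of degree at most $D$ has multiplicity at least $T$ at each point of a finite set $\Sigma\subset\C^s$, then some nonzero polynomial of degree at most $sD/T$ vanishes on $\Sigma$.
\end{thm}

\begin{lem}\label{Multiplicity}
Suppose that $d$ is sufficiently large. Let $M\ge1$, and let $P\ne0$ be isobaric with $\deg_zP\le D_1M\deg g$ and $\deg_wP\le D_2M$. Then $P$ has multiplicity less than $mM$ at every point of $(\C^\times)^{t+1}$.
\end{lem}

\begin{proof}
Suppose not. Put $N:=\lceil D_2/m\rceil$, so that $N\le2d^{1/6}$ by (\ref{mLarge}). The polynomial $P(z_1^N,\dots,z_t^N,w)$ has degree at most $(3k\kappa\deg g+1)NmM$. It is an eigenvector for the finite abelian group
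$$H:=\{(\xi_1,\dots,\xi_t,\omega)\ :\ \omega\in\mu_d,\ \xi_i^N=\omega^{-r_i}\},$$
and so it has multiplicity at least $mM$ along an $H$-orbit $\Sigma\subset(\C^\times)^{t+1}$. By Theorem~\ref{WS}, a nonzero polynomial $G$ of degree at most $CN$ vanishes on $\Sigma$, where $C:=(t+1)(3k\kappa\deg g+1)$ is fixed. Since $\Sigma$ is $H$-stable, we may take $G$ to be an eigenvector for $H$.

The ratio of any two monomials of $G$ is then $H$-invariant. It therefore equals $z^{Na}w^b$ with $b\equiv a\cdot r\pmod d$, where $|a_i|\le C$ and $|b|\le CN\le d^{1/5}$. By Lemma~\ref{Relation} (2), $G$ has only one monomial, and so it cannot vanish on $\Sigma$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{Aux}]
Let $\cY\subset\PP^k$, with coordinates $Y_0,\dots,Y_k$, be the closure of the image of $(\C^\times)^t$ under $z\mapsto(z^{e_0}:\dots:z^{e_k})$. On $\cY\times\PP^1$, where $w$ is the coordinate on $\PP^1$, consider the ample line bundle $\cL:=\OO(D_1,D_2)$. For $\omega\in\mu_d$, the linear form
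$$\Lambda_\omega:=\sum_{i=0}^kc_i\omega^{e_i\cdot r}Y_i$$
pulls back to $g(\omega^rz)$. Let $\cI$ be the ideal sheaf which is generated by $\Lambda_\omega^m$ and $w-\omega$ near the fibre $w=\omega$, for each $\omega\in\mu_d$, and which is trivial away from these fibres. It is stable under $\mu_d$. Let $\pi$ be the blow-up of $\cY\times\PP^1$ along $\cI$, with exceptional divisor $E$. We claim that
\begin{equation}\label{Nef}
\pi^*\cL-E\ \text{ is nef.}
\end{equation}

Since $D_1\ge m$, each point of $\PP^1$ has a neighbourhood $\Omega$ such that $\cI\otimes\cL$ is generated by its sections over $\cY\times\Omega$. Hence $\pi^*\cL-E$ has nonnegative degree on every curve on which $w$ is constant.

Every other irreducible curve is the strict transform of a curve $\Gamma\subset\cY\times\PP^1$ on which $w$ is nonconstant. Let $S$ be the set of $i$ for which $Y_i$ does not vanish identically on $\Gamma$. Projection to these coordinates shows that $\Gamma$ lies in the closure of the set of points $((z^{e_i})_{i\in S},w)$. The image of a homomorphism of tori is closed, and so a general point of $\Gamma$ is itself of this form.

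Let $W_j\subset\C[z]$ be the span of the products of $j$ of the monomials $z^{e_i}$ with $i\in S$. For large $j$, $\dim W_j$ is a polynomial in $j$ of degree at most $k$, namely a Hilbert polynomial. Let
$$g_\omega:=\sum_{i\in S}c_i\omega^{e_i\cdot r}z^{e_i}\in W_1,$$
which is nonzero and represents $\Lambda_\omega$ on $\Gamma$. For large $M$ we seek $P\in W_{D_1M}\otimes\C[w]$, with $\deg_wP\le D_2M$, whose first $M$ Taylor coefficients at $w=\omega$ lie in $g_\omega^{2mM}W_{(D_1-2m)M}$ for every $\omega\in\mu_d$. As $M\to\infty$, the number of linear conditions is at most
$$dM\left(\dim W_{D_1M}-\dim W_{(D_1-2m)M}\right)\le dM\left(\frac{2km}{D_1}+o(1)\right)\dim W_{D_1M}.$$
Since $2km/D_1=2/(3\kappa)$, this is less than $D_2M\dim W_{D_1M}$. Hence there is a solution $P\ne0$. The space of solutions is $\mu_d$-stable, so we may take $P$ to be isobaric.

The operators $z_i\,\partial/\partial z_i$ preserve each $W_j$, and they map $g_\omega^uW_j$ into $g_\omega^{u-1}W_{j+1}$. Applying at most $mM$ of them to $P$ therefore gives a section of $\cL^M$ on $\Gamma$ that lies in $\cI^M\OO_\Gamma$. If one of these sections is nonzero, then $\pi^*\cL-E$ has nonnegative degree on the strict transform of $\Gamma$, as required.

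Otherwise, choose a curve in $(\C^\times)^{t+1}$ that dominates $\Gamma$. Near a general point it is the graph of an analytic function $z=z(w)$, and all $z$-derivatives of $P$ of order at most $mM$ vanish on it. Expanding $P$ in powers of $z-z(w)$ shows that $P$ has multiplicity greater than $mM$ at this point. This contradicts Lemma~\ref{Multiplicity}, and (\ref{Nef}) is proved.

The class $a\pi^*\cL-E$ is ample for large $a$. Since $2\pi^*\cL-E$ is a positive combination of this class and the nef class (\ref{Nef}), it is ample (see Corollary 1.4.10 of \cite{Lazarsfeld}). For large $J$, the class $2J(2\pi^*\cL-E)$ is therefore base point free. For large $J$ we also have $\pi_*\OO(-2JE)=\cI^{2J}$ (see Lemma 5.4.24 of \cite{Lazarsfeld}), and every section of $\cL^{4J}$ is the restriction of a bihomogeneous form.

Since $x\notin\mu_d$, the map $\pi$ is an isomorphism above $((1:\dots:1),x)$. Hence some section of $\cI^{2J}\otimes\cL^{4J}$ is nonzero at this point, and so is one of its eigencomponents for $\mu_d$. Substituting $Y_i=z^{e_i}$ gives an isobaric $P_0$ with the required degrees and with $P_0(\one,x)\ne0$. In $\C[z^{\pm1},w]$ we have
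$$P_0\in(g^m,w-1)^{2J}\subset\big(g^{mJ},(w-1)^J\big).$$
This says that $g^{mJ}$ divides the first $J$ Taylor coefficients of $P_0$ at $w=1$. As no $z_i$ divides $g$, the divisibility holds in $\C[z]$.
\end{proof}

\subsection{Proof of Theorem~\ref{Approx}}

We first replace $P_0$ by a polynomial with small integer coefficients. In this subsection the implied constants depend only on $g$ and $\kappa$. Fix a counterexample with $d$ large, take $J$ large, and put
$$T:=mJ,\qquad U:=\lceil T/(2t)\rceil,\qquad I:=\lfloor J/\kappa\rfloor.$$
Let $V$ be the space of isobaric $P\in\Q[z,w]$, of the same weight as $P_0$, for which
$$\deg_zP\le(12k\kappa\deg g+1)T,\qquad\deg_wP\le6dJ/\kappa,\qquad P\in\big(g^T,(w-1)^J\big).$$
Consider the reduction map
$$\Phi:V\otimes\C\longrightarrow\C[z,w]\big/\big((z_1-1)^U,\dots,(z_t-1)^U,(w-x)^I\big).$$

We claim that $\Phi$ is surjective. For each $a\in\{0,\dots,U-1\}^t$, there are $I$ integers $0\le b<dI$ with $b\equiv a\cdot r\pmod d$. The corresponding powers $w^b$ form a basis of $\C[w]/((w-x)^I)$, because $x\ne0$ and $w^d-x^d$ is a local parameter at $x$. Thus these monomials $z^aw^b$, which have weight zero, form a basis of the target of $\Phi$. So do the products $z^aw^bP_0$, since $P_0$ is a unit there. For $d\ge4\kappa$ these products lie in $V\otimes\C$, which proves the claim. Hence $\Phi$ has rank
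\begin{equation}\label{Rank}
U^tI\gg T^tJ.
\end{equation}

The space $V$ is defined by the equations
$$\frac1{j!}\frac{\partial^jP}{\partial w^j}(z,1)=g(z)^TG_j(z)\qquad(0\le j<J),$$
where we treat the coefficients of $P$ and of the polynomials $G_j$ as unknowns. Since $P$ is isobaric, each $z^a$ occurs with only $O(J)$ powers of $w$. So there are $O(T^tJ)$ unknowns and $O(T^tJ)$ equations. Their coefficients are integers of size $\exp(O(T))$. Indeed, this holds for the coefficients of $g^T$, and by (\ref{mLarge}) we have
\begin{equation}\label{Binom}
\binom bj\le(6d)^J\exp(J)\le\exp(O(T))\qquad\text{for }b\le6dJ\text{ and }j\le J.
\end{equation}
By Hadamard's inequality, the lattice of integer solutions has covolume at most $\exp(O(T^{t+1}J))$. By Minkowski's second theorem, $V$ has a basis of integer solutions whose Euclidean lengths have product at most $\exp(O(T^{t+1}J))$. Each length is at least $1$, and at least $U^tI$ members of the basis lie outside the kernel of $\Phi$. By (\ref{Rank}), one of these has length at most $\exp(O(T))$. Call it $P$.

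Since $\Phi(P)\ne0$, there are $a\in\Z_{\ge0}^t$ and $i\ge0$, with $|a|:=\sum a_j\le T/2$ and $i\le J/2$, such that
$$F(w):=\frac{1}{a!\,i!}\,\frac{\partial^{|a|+i}P}{\partial z^a\,\partial w^i}(\one,w)\in\Z[w]$$
satisfies $F(x)\ne0$. By (\ref{Binom}), the absolute values of the coefficients of $F$ have sum at most $\exp(O(T))$. Therefore
\begin{equation}\label{Upper}
v(F(x))\log\ell\le2h(F(x))\le O(T)+\frac{12dJ}{\kappa}h(x).
\end{equation}

On the other hand, $P$ lies in the ideal $(g^T,(w-1)^J)$ of $\Z[z,w]$, because the $G_j$ have integer coefficients. As $P$ is isobaric, it equals a power of $\zeta$ times $P(\zeta^rz,\zeta^{-1}w)$. Hence it lies in the ideal $(g(\zeta^rz)^T,(w-\zeta)^J)$ of $\Z[\zeta][z,w]$. Lemma~\ref{Relation} (1) and the hypothesis $v(x-\zeta)\ge m$ now give
\begin{equation}\label{Lower}
v(F(x))\ge\min\{T-|a|,\ m(J-i)\}\ge T/2.
\end{equation}
Combining (\ref{Upper}) and (\ref{Lower}), and dividing by $J/2$, we obtain
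$$m\log\ell\le O(m)+24\,d\,h(x)/\kappa.$$
Since $\ell\to\infty$, we eventually have $m\log\ell\le48\,d\,h(x)/\kappa<\varepsilon\,d\,h(x)$. This is the desired contradiction.\qed

\section{Ray classes and small indices}\label{SecSmall}

For a prime $d\ge5$, let $S_d$ be the set of primes $\ell\ne d$ such that $|u_d(\alpha,\beta)|=\ell^m$ for some Lucas pair and some $m\in\Z^+$. For each $\ell\in S_d$ we fix one such equation. This attaches to $\ell$ the integers $A,B,m$, the numbers $\eta_j$ of (\ref{Factor}), and the prime ideal $\fl$ of Lemma~\ref{Basic} (2).

\subsection{Bounded indices}

\begin{prop}\label{Fixed}
For each prime $d\ge5$, the set $S_d$ has density zero.
\end{prop}

We require two lemmas.

\begin{lem}\label{DGlemma}
For each $L\in\Z^+$, all but finitely many $\ell\in S_d$ have $\gcd(m,L)\le4$.
\end{lem}

\begin{proof}
It suffices to show that a given integer $e\ge5$ divides $m$ for only finitely many $\ell$. We use Theorems 1 and 2 of Darmon and Granville \cite{DG}. The first implies that an integral binary form of degree at least $3$ without repeated factors takes values $\pm y^e$ at only finitely many coprime pairs. By (\ref{Factor}), this settles $d\ge7$. The second asserts that $ax_1^{e_1}+bx_2^{e_2}=cx_3^{e_3}$, with $abc\neq0$ and $\sum1/e_i<1$, has finitely many solutions with $\gcd(x_1,x_2,x_3)=1$. For $d=5$ we have
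$$(2B-3A^2)^2-5A^4=4u_5=\pm4(\ell^{m/e})^e.$$
Since $\ell\nmid A$ and $\frac12+\frac14+\frac1e<1$, the lemma follows.
\end{proof}

\begin{lem}\label{Moduli}
Given $d$ and $r_0$, let $J(L)$ be the number of primes $r>r_0$ with $r\equiv1\pmod d$ and $(r-1)\mid L$. Then $J(L)/\log L$ is unbounded for $L\ge2$.
\end{lem}

\begin{proof}
Let $T$ be large, put $y:=T/(\log T)^3$, and let $L:=\prod_{p\le y}p^{\lfloor\log T/\log p\rfloor}$. Then $\log L\ll T/(\log T)^3$. If $r\le T$ is a prime with $(r-1)\nmid L$, then $r=ap+1$ with $p$ prime and $a\le(\log T)^3$. By the upper bound sieve (see Theorem 3.12 of \cite{HR}), the number of such $r$ is
$$\ll\sum_{a\le(\log T)^3}\frac{T}{\varphi(a)(\log T)^2}\ll\frac{T\log\log T}{(\log T)^2}.$$
Hence $J(L)\gg_dT/\log T$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{Fixed}]
Fix integral ideals $\fb$ representing the ideal classes of $K$. Let $G$ be the group of elements of $K^\times$ that are units at every prime not dividing one of these ideals. It is generated by finitely many elements, say $s$. For $\ell\in S_d$ we have $\fl\fb=(\gamma)$ for one of the $\fb$ and some $\gamma\in\OO$. Then $\eta_1=\epsilon\gamma^m$ with $\epsilon\in G$. If $\sigma$ is the automorphism of $K$ with $\sigma\vartheta_1=\vartheta_2$, then
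\begin{equation}\label{Square}
\frac{\vartheta_2\,\epsilon\gamma^m-\vartheta_1\,\sigma(\epsilon\gamma^m)}{\vartheta_2-\vartheta_1}=A^2.
\end{equation}

Let $r$ be a prime, let $a,b\in\F_r^\times$, and let $1\le e\le4$. The proportion of $(y_1,y_2)\in(\F_r^\times)^2$ for which $ay_1^e+by_2^e$ is a square is $\frac12+O(r^{-1/2})$, by Weil's bound for the character sum over $y_1$. Choose $r_0$, larger than the norms of the $\fb$, so that this proportion is at most $2/3$ for $r>r_0$. Given $L$, let $R$ be the product of the $J(L)$ primes in Lemma~\ref{Moduli}, and fix a prime $\fr$ of $K$ above each $r\mid R$.

Call $\gamma\in(\OO/R)^\times$ \emph{admissible} if there are $\epsilon\in G$ and $m\in\Z$, with $\gcd(m,L)\le4$, such that the left side of (\ref{Square}) is a square modulo every $\fr$. Each $r$ splits completely in $K$. Thus, as $\gamma$ varies, the pairs $(\gamma,\sigma\gamma)$ modulo the various $\fr$ are independent and uniformly distributed in $(\F_r^\times)^2$. In $\F_r^\times$, the $m$th powers have the same distribution as the $e$th powers, where $e=\gcd(m,r-1)\le4$. So each pair $(\epsilon,m)$ accounts for a proportion at most $(2/3)^{J(L)}$ of all $\gamma$. Since $(r-1)\mid L$, only the classes of $\epsilon$ in $G/G^L$ and of $m$ in $\Z/L\Z$ matter. Hence the proportion of admissible $\gamma$ is at most
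\begin{equation}\label{Proportion}
L^{s+1}(2/3)^{J(L)}.
\end{equation}

Admissibility is preserved under multiplication by $\OO^\times$, since $\OO^\times\subset G$. So whether a generator of $\fl\fb$ is admissible depends only on the ray class of $\fl$ modulo $R$, and (\ref{Proportion}) bounds the proportion of ray classes for which it is. By Lemma~\ref{DGlemma}, the ideal $\fl$ lies in such a class for all but finitely many $\ell\in S_d$. Prime ideals are equidistributed in ray classes, and the number with norm at most $X$ is asymptotic to $X/\log X$. Therefore (\ref{Proportion}) bounds the upper density of $S_d$. By Lemma~\ref{Moduli}, it can be made arbitrarily small.
\end{proof}

\subsection{Indices up to a power of $\ell$}

\begin{prop}\label{Middle}
There are absolute constants $c>0$ and $d_1\ge30$ such that
$$\sum_{\substack{d_1<d\le X^c\\ d\ \mathrm{prime}}}\#\{\ell\in S_d\ :\ \ell\le X\}\ll X^{1-c}.$$
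\end{prop}

We first need a crude bound for the exponent $m$.

\begin{lem}\label{mBound}
If $d\ge7$ and $\ell\in S_d$, then $\log m\ll d\log\ell$, with an absolute implied constant.
\end{lem}

\begin{proof}
We have $(\vartheta_2-\vartheta_3)\eta_1+(\vartheta_3-\vartheta_1)\eta_2=(\vartheta_2-\vartheta_1)\eta_3$. Dividing by the right side gives an equation $y_1+y_2=1$ in $\Sigma$-units of $K$, where $\Sigma$ consists of the infinite places and three conjugates of $\fl$. Here $s:=|\Sigma|=\nu+3$, and $h(y_1)\ge m(\log\ell)/\nu$. By a theorem of Gy\H{o}ry and Yu \cite{GY}, in the form of Theorem A of \cite{Gyory}, we have
$$h(y_1)<(16\nu s)^{2(s+3)}\,\ell\,R_\Sigma\left(1+\max\{1,\log R_\Sigma\}\right),$$
where $R_\Sigma$ is the $\Sigma$-regulator. If $h_K$ and $R_K$ are the class number and regulator of $K$, then $R_\Sigma\le h_KR_K(\log\ell)^3$ (see Lemma 1 of \cite{Gyory}) and $\log(h_KR_K)=O(d\log d)$ (see Section 4 of \cite{BGPS}). Since $\ell>d$, the lemma follows.
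\end{proof}

\begin{proof}[Proof of Proposition~\ref{Middle}]
By Linnik's theorem, there is an absolute constant $L\ge1$ such that, for $Y\ge2$ and every integer $2\le Q\le Y^2$, there are distinct primes $r_1,r_2\equiv1\pmod Q$ with $r_1r_2\le Y^L$. (Take $r_2\equiv1\pmod{Qr_1}$.) Put
$$\delta:=\frac1{24L},\qquad Y:=X^{\delta/L},\qquad c:=\frac{\delta}{6L},\qquad d_1:=1+\frac2\delta.$$
Let $X$ be large, fix a prime $d_1<d\le X^c=Y^{1/6}$, and let $M:=\#\{\ell\in S_d:\ell\le X\}$.

We begin by finding many $\fl$ in one class of a large group. By Lemma~\ref{mBound}, each exponent $m$ has $O(Y^{1/6}\log X)$ prime factors. Hence some prime $N\in[Y,2Y]$ divides $m$ for at most half of the $M$ primes $\ell$. Choose distinct primes $r_1,r_2\equiv1\pmod{dN}$ with $R:=r_1r_2\le X^\delta$. By the pigeonhole principle, there is a set of
\begin{equation}\label{Pigeon}
M'\ge\frac{M/2-2}{NR^2}\qquad(\text{where } NR^2\le X^{3\delta})
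\end{equation}
primes $\ell\nmid R$ which have the same $(A,B)$ modulo $R$, and the same nonzero $m$ modulo $N$.

Let $\mathcal C$ be the ray class group of $K$ modulo $R$, divided by its subgroup of $N$th powers. Let $\psi:(\OO/R)^\times\to\mathcal C$ be the natural map. Since $\fl^m=(\eta_1)$ has class $\psi(\eta_1)$, and $m$ is invertible modulo $N$, our $M'$ ideals $\fl$ have the same class in $\mathcal C$.

The group $(\OO/R)^\times$ has $N$-rank $2\nu$, while $\OO^\times$ is generated by $\nu$ elements. So the ray class group has $N$-rank at least $\nu$, and $|\mathcal C|\ge N^\nu$. The number of integral ideals of norm at most $d^{\nu/2}$ is at most $d^\nu\zeta_K(2)\le(2d)^\nu$, where $\zeta_K$ is the Dedekind zeta-function. In particular $h_K\le(2d)^\nu$. The image of $\psi$ has index at most $h_K$, and so each fibre of $\psi$ has at most $(2dR/N)^\nu$ elements.

Now put $W:=\lceil\delta\nu\rceil$, so that $W\le2\delta\nu$. Consider the products $\fa$ of $W$ of our ideals $\fl$, with repetitions allowed. There are at least $(M'/W)^W$ of them, they have norm at most $X^W$, and they lie in one class of $\mathcal C$. By Minkowski's theorem, each $\fa$ contains a nonzero $\gamma$ all of whose conjugates have absolute value at most
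$$\sqrt d\,(\mathrm{Norm}\,\fa)^{1/\nu}\le Z:=\sqrt d\,X^{W/\nu}.$$
Then $(\gamma)=\fa\fb$, where $\fb$ is integral of norm at most $d^{\nu/2}$. The pair $(\fb,\gamma)$ determines $\fa$, and we count these pairs.

There are at most $(2d)^\nu$ choices for $\fb$. If $\gamma$ and $\gamma'$ belong to the same $\fb$, then $\gamma/\gamma'$ is a unit at $R$ and $\psi(\gamma/\gamma')=1$. So for fixed $\fb$, the element $\gamma$ lies in one of at most $(2dR/N)^\nu$ residue classes modulo $R$. Two distinct elements of a residue class differ by at least $R$ in some real embedding. Since $Z\ge X^\delta\ge R$, each class contains at most $(1+2Z/R)^\nu\le(3Z/R)^\nu$ possible $\gamma$. Altogether, for large $X$ we have
$$\left(\frac{M'}{W}\right)^W\le\left(\frac{12d^{5/2}}{N}\right)^\nu X^W\le Y^{-\nu/2}X^W.$$
Hence $M'\le WXY^{-1/(4\delta)}\le dX^{1-1/(4L)}$. By (\ref{Pigeon}), we obtain $M\ll dX^{1-1/(8L)}$. Summing over $d\le X^c$ completes the proof, since $3c<1/(8L)$.
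\end{proof}

\section{Proofs of the main results}\label{SecProofs}

\begin{proof}[Proof of Theorem~\ref{Lucas}]
To prove (1), suppose that $|u_d|=\ell^m$ and $d>C\ell^\varepsilon$, where $C$ is large in terms of $\varepsilon$. Then $d$ is large and $\ell\le d^{1/\varepsilon}$. By Lemma~\ref{Basic}, we have $\ell\equiv\pm1\pmod d$, $v(x-\zeta)=m$ and $m\log\ell\ge d\,h(x)/2$. However, Theorem~\ref{Approx} gives $m\log\ell\le d\,h(x)/3$, which is a contradiction.

To prove (2), let $c$ and $d_1$ be as in Proposition~\ref{Middle}, and consider the primes $\ell\le X$ in question. By Lemma~\ref{Basic} (1), those with $\ell>30$ belong to some $S_d$. Part (1), with $\varepsilon=c/2$, shows that $d\le X^c$ when $X$ is large. The indices $d_1<d\le X^c$ contribute $O(X^{1-c})$ primes by Proposition~\ref{Middle}. The finitely many indices $5\le d\le d_1$ contribute $o(X/\log X)$ primes by Proposition~\ref{Fixed}.
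\end{proof}

\begin{proof}[Proof of Theorem~\ref{AllPrimes}]
By Lemma~\ref{Reduction}, we have $p\nmid\tau(p)$, the index $d$ is an odd prime, and $|\tau(p^{d-1})|=|u_d|$ is a positive power of $\ell$. The divisibility $d\mid\ell(\ell^2-1)$ is automatic for $d=3$, and it follows from Lemma~\ref{Basic} (2) for $d\ge5$. The bound for $d$ is Theorem~\ref{Lucas} (1).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Main}]
Let $\cE$ consist of the primes in Theorem~\ref{Lucas} (2), the primes with $\tau(\ell)=0$, and $2,3,5,23,691$. By Theorem~\ref{Lucas} (2) and Serre's theorem \cite{Serre}, it has density zero. Suppose that $\ell\notin\cE$ and that (\ref{MainEq}) holds. Lemma~\ref{Reduction} shows that every prime power exactly dividing $n$ has the form $p^2$, which proves (1). Since $n>1$, Lemma~\ref{Three} applies to some $p\mid n$, and this proves (2).

Given $\ell$ modulo $15$, the symbol $\leg{69}{\ell}$ equals $1$ for half of the reduced classes modulo $23$. Hence the primes satisfying neither condition in (2) have density $\frac12\cdot\frac34=\frac38$.
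\end{proof}

\begin{proof}[Proof of Corollary~\ref{PrimeValues}]
If $|\tau(n)|=\ell\notin\cE$, then Theorem~\ref{Main} (1) and Lemmas~\ref{Reduction} and \ref{Three} give $n=p^2$ and $\tau(p^2)=\ell^*$. The polynomial $1+y+y^2$ takes $346$ values modulo $691$, one of which is $0$. By (\ref{Congs}), the number $\ell^*$ therefore lies in $3$ of the $4$ reduced classes modulo $5$, in $2$ of the $22$ modulo $23$, and in $345$ of the $690$ modulo $691$. Such primes have density $\frac34\cdot\frac1{11}\cdot\frac12=\frac3{88}$.
\end{proof}

\end{document}
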